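\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oX}{\overline X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
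\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\title{Minimal models of bounded index in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct terminal minimal models and terminal Fano fibrations, in every dimension, over discrete valuation rings whose residue characteristic is large in terms of the dimension and degree of the generic fiber. We make no base change and no assumption on the reduction. The Cartier index and the multiplicities of the special fiber are uniformly bounded. As an application, a variety of general type over a number field has an integral canonical model away from a finite set of primes that depends only on its dimension and volume.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

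An elliptic curve over a discretely valued field has two distinguished integral models. Tate's minimal Weierstrass model \cite{Tate} is a plane cubic with canonical singularities, and the minimal regular model is its crepant resolution. Corti \cite{Corti} and Koll\'ar \cite{Kol97} looked for models of this kind for del Pezzo surfaces and for hypersurfaces over Dedekind schemes. Over curves, Abban, Fedorchuk and Krylov \cite{AFK} settled Corti's last case: del Pezzo fibrations of degree $1$ have terminal models with integral fibers and index dividing $6$.

This paper treats varieties of any dimension and any Kodaira dimension, in mixed characteristic. The local theorem is stated in \S\ref{S:local} and its global consequences in \S\ref{S:global}.

\subsection{Terminal models of bounded index}\label{S:local}
Throughout, $R$ is a DVR with uniformizer $\varpi$ whose fraction field $K$ has characteristic zero. Such a ring is excellent. Its residue field is arbitrary, and so is its ramification.

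\begin{definition}
Let $Y$ be a geometrically integral projective variety over $K$. A \emph{model} of $Y$ is a normal integral scheme $X$, flat and projective over $R$, whose generic fiber $X_K$ is birational to $Y$. We write $X_0$ for the special fiber and $K_X$ for the canonical divisor of $X$ over $R$.
\end{definition}

Terminal, canonical and log canonical singularities are defined by the discrepancies $a(E,X)$ of all prime divisors $E$ on normal schemes birational to $X$, as in \cite{Kol13}.

\begin{problem}
Does $Y$ have a terminal model that is minimal or carries a Fano fibration? Can its index be bounded independently of how badly $Y$ degenerates?
\end{problem}

\begin{theorem}\label{main}
For all $n,d\geq 1$ there is an integer $M=M(n,d)\geq 1$ with the following property. Suppose that $M$ is invertible in $R$. Let $Y$ be a geometrically integral subvariety of dimension $n$ and degree at most $d$ of a projective space over $K$.
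\begin{enumerate}
\item If a resolution of $Y_{\overline K}$ has a good minimal model, then $Y$ has a terminal model $X$ such that $MK_X$ is Cartier and globally generated. If $Y$ is smooth and $K_Y$ is nef, we can take $X_K=Y$.
\item If $Y_{\overline K}$ is uniruled, then $Y$ has a terminal model $X$ with a contraction $X\to W$ onto a projective $R$-scheme of smaller dimension, such that $-MK_X$ is Cartier and ample over $W$. If $Y$ is a smooth Fano variety of Picard rank one over $K$, we can take $X_K=Y$ and $W=\Spec R$.
\item In both cases $X$ can be chosen so that $(X,\frac1M X_0)$ is log canonical and there is a crepant birational morphism $X\to\oX$ onto a Cohen--Macaulay model $\oX\subset\PP^M_R$ of degree at most $M$. If $Y$ is of general type, we can take $MK_{\oX}$ very ample.
\end{enumerate}
\end{theorem}

The constant $M$ does not depend on the coefficients of the equations of $Y$. For example, there is one number $p_0$ such that, for $p>p_0$, every smooth quintic threefold over every $p$-adic field is the generic fiber of a terminal model with torsion canonical class. The models $\oX$ form a bounded family and correspond to Tate's models. The models $X$ are unbounded in general, as they already are for elliptic curves.

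The hypothesis in (1) holds for varieties of general type \cite{BCHM}, for smooth varieties with semiample canonical class, and for all non-uniruled varieties of dimension at most three. The recent preprints \cite{OAI1,OAI2} announce the existence of minimal models and abundance in characteristic zero. Granting them, every $Y$ falls under (1) or (2). We do not use these preprints.

\begin{corollary}\label{every}
In case (1) of Theorem \ref{main}, let $X'$ be any model of $Y$ with canonical singularities and nef canonical class. Then $MK_{X'}$ is Cartier and globally generated, and every component of $X'_0$ has multiplicity at most $M$.
\end{corollary}

For curves of genus at least two, the bound on multiplicities goes back to Artin and Winters \cite{AW}.

\subsection{Models over Dedekind domains}\label{S:global}
Let $A$ be a Dedekind domain with fraction field $K$ of characteristic zero, and let $Y$ be smooth, projective and geometrically connected over $K$. Call a pluricanonical form on $Y$ \emph{integral} if it has no pole on any normal projective model of $Y$ over $A$. The integral forms make up a graded $A$-algebra $\mathcal R(Y/A)$.

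\begin{theorem}\label{global}\hfill
\begin{enumerate}
\item For all $n,v$ there is an integer $M\geq1$ such that, if $M$ is invertible in $A$ and $Y$ is of general type of dimension $n$ and volume at most $v$, then $\mathcal R(Y/A)$ is finitely generated. The scheme $X=\Proj\mathcal R(Y/A)$ is Cohen--Macaulay with canonical singularities, and $MK_X$ is a very ample Cartier divisor.
\item For every $n$ there is an integer $M\geq1$ such that, if $M$ is invertible in $A$ and $Y$ is a Fano $n$-fold of Picard rank one, then $Y$ is the generic fiber of a flat projective $A$-scheme $X$ with terminal singularities on which $-MK_X$ is an ample Cartier divisor.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof gives no value for $M$. We do not claim that the terminal models are $\QQ$-factorial or that their fibers are integral. Thus Theorem \ref{global}(2) extends two of Corti's three conditions, terminality and bounded index, to all dimensions and to arithmetic bases. It does not contain the sharp statement of \cite{AFK}.
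\end{remark}

\subsection{Earlier work}
The minimal model program in mixed characteristic is established for schemes of absolute dimension three when $p>5$, and in the semistable case, in \cite{BMP,TY}. For semistable fourfolds see \cite{HW,XX}. In higher dimension one can always spread out a given variety over a number field, but this discards exactly its primes of bad reduction.

We use several known ideas. Karu \cite{Karu} ran the minimal model program on a weakly semistable family to bound stable limits; see also \cite{KNX}. That method requires a ramified base change. Denef \cite{Denef} used toroidalization to obtain statements about $p$-adic points that are uniform for large $p$. In characteristic zero, Birkar \cite{Bir23,Bir25} uses bounded toroidal models to bound multiplicities in Fano and Calabi--Yau fibrations.

\subsection{The method: a first example}
The elliptic curves $y^2=x^3+x^2+\varpi^N$ have infinitely many reduction types. They all arise from the single smooth threefold $y^2=x^3+x^2+\tau$ over the $(t,\tau)$-plane by putting $t=\varpi$ and $\tau=\varpi^N$. The resulting surface has a singularity of type $A_{N-1}$, which is resolved by blowing up monomial ideals. The coordinate $t$ is needed for additive reduction, as in the twist by $\sqrt t$.

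In Section \ref{S:prepared} we separate any degeneration in the same way. A coordinate $t$ carries a bounded non-reduced part and is always sent to a uniformizer. Coordinates $\tau_j$ carry an unbounded semistable part. In Section \ref{S:MMP} we run the minimal model program once on such a family, over $\QQ$. In Section \ref{S:arcs} we show that the result has canonical singularities along arcs of large residue characteristic, and we make it terminal by an explicit blow-up. Section \ref{S:proofs} completes the proofs.

\section{Prepared families}\label{S:prepared}

\subsection{Conventions}
A variety over $\QQ$ is integral but need not be geometrically connected. Any finite collection of varieties, morphisms and coherent sheaves over $\QQ$ extends over $\ZZ[1/M_0]$ for some $M_0$. We denote the extensions by the same letters, and we replace $M_0$ by a multiple whenever needed.

A sequence of DVRs $R_i$, with fraction fields $K_i$ of characteristic zero, is \emph{admissible} if every prime number is invertible in all but finitely many $R_i$. If $S$ is a variety over $\QQ$, a sequence $s_i\in S(K_i)$ is \emph{generic} if every proper closed subset of $S$ contains only finitely many $s_i$.

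\begin{definition}\label{D:prepared}
A \emph{prepared family} is a projective surjective morphism $f\colon\cX\to B$ of smooth varieties over $\QQ$, with $B$ affine and with geometrically connected generic fiber of dimension $n$, together with:
\begin{enumerate}
\item a smooth morphism $(t,\tau_1,\dots,\tau_k)\colon B\to\Aff^{1+k}$, where $k\geq0$;
\item a reduced simple normal crossing divisor $V+T_1+\dots+T_k+H$ on $\cX$ such that
\[
V=(\dv t)_{\mathrm{red}},\qquad T_j=\dv\tau_j .
\]
\end{enumerate}
We require $f$ to be log smooth for this divisor and the divisor $t\tau_1\cdots\tau_k=0$ on $B$. We put $T=\sum T_j$.

An \emph{arc} is a point $\sigma\in B(R)$, with $M_0$ invertible in $R$, such that $t(\sigma)$ is a uniformizer and each $\tau_j(\sigma)$ is a nonzero element of the maximal ideal. Its generic point is denoted by $\sigma_K\in B(K)$.
\end{definition}

Note that $\dv t$ may be non-reduced, while $T$ is reduced and has no component in common with it.

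\subsection{Toroidal input}
We use the correspondence between subdivisions of cone complexes and modifications of toroidal varieties, or of log regular schemes \cite{KKMS,Kato,Niz}. We also use two refinements of the work of Abramovich and Karu \cite{AK}.

\begin{theorem}[{\cite[Theorem 1.1]{ADK}}]\label{T:ADK}
Let $\cY\to S$ be a dominant morphism of projective varieties over $\QQ$. There are smooth projective varieties $\cY'$, $S'$ with simple normal crossing divisors, and birational morphisms $\cY'\to\cY$, $S'\to S$, such that the induced map $\cY'\to S'$ is a toroidal, hence log smooth, morphism.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.7]{ALT}}]\label{T:ALT}
Let $\Sigma\to\Gamma$ be a map of rational cone complexes. There is a complex $\Gamma'$, obtained from $\Gamma$ by a projective subdivision and passage to sublattices of finite index, and a projective subdivision $\Sigma'$ of $\Sigma\times_\Gamma\Gamma'$, with the following properties. Both $\Sigma'$ and $\Gamma'$ are regular, and every cone of $\Sigma'$ maps onto a cone of $\Gamma'$, surjectively on lattices.
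\end{theorem}

\subsection{Existence of prepared families}

\begin{prop}\label{P:prepared}
Let $\cY\to S$ be a morphism of projective varieties over $\QQ$ with smooth geometrically connected generic fiber. Let $(R_i)$ be admissible and let $s_i\in S(K_i)$ be generic. After passing to a subsequence, there are:
\begin{enumerate}
\item a prepared family $\cX\to B$ and a dominant morphism $B\to S$, with $\QQ(B)$ purely transcendental over $\QQ(S)$;
\item a birational $B$-morphism from $\cX$ to the main component $\cY_B$ of $\cY\times_SB$;
\item arcs $\sigma_i\in B(R_i)$ whose generic points lift the $s_i$ and form a generic sequence.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: The base.}
Apply Theorem \ref{T:ADK}. For large $i$, the point $s_i$ lifts to the interior of $S'$ and extends to an $R_i$-point of $S'$. Cover $S'$ by finitely many affine open sets $U$, each with a smooth morphism $(x_1,\dots,x_r)\colon U\to\Aff^r$ for which the boundary is $x_1\cdots x_r=0$. We may assume that $s_i\in U(R_i)$ for a fixed $U$. Let $v_i\in\ZZ_{\geq0}^r$ be the vector of valuations of $x_1(s_i),\dots,x_r(s_i)$.

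Let $\pi\colon\Sigma\to\Gamma=\RR^r_{\geq0}$ be the map from the cone complex of $\cY'_U$, and apply Theorem \ref{T:ALT}. We may assume that all $v_i$ lie in one cone of $\Gamma'$. Let $\varepsilon_1,\varepsilon_2,\dots$ be the generators of this cone in its sublattice. Then
\[
v_i=\nu+\sum_j N_{ij}\varepsilon_j,\qquad N_{ij}\in\ZZ_{\geq0},
\]
where $\nu$ belongs to a finite subset of $\ZZ^r_{\geq 0}$. Pass to a subsequence on which $\nu$ is fixed and each $N_{ij}$ is constant or tends to infinity with $i$. After absorbing the constant terms into $\nu$, the sum runs over $j=1,\dots,k$, and all $N_{ij}$ tend to infinity.

Define $B_0\subset U\times\Aff^{1+k}\times\GG_m^r$, with coordinates $t,\tau_j,u_h$ on the last two factors, by
\begin{equation}\label{E:base}
x_h=u_h\,t^{\nu_h}\prod_{j=1}^k\tau_j^{\varepsilon_{jh}},\qquad h=1,\dots,r.
\end{equation}
It is smooth over $\Aff^{1+k}\times\GG_m^r$. Its dense open set $t\tau_1\cdots\tau_k\neq0$ is $U^\circ\times\GG_m^{1+k}$, where $U^\circ$ is the interior of $U$. So $B_0$ is a smooth affine variety.

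\emph{Step 2: A smooth total space.}
Take the fiber product of $\cY'_U$ and $B_0$ over $U$ in the category of fine saturated log schemes. It is projective and log smooth over $B_0$. Its cones have the form
\[
\Big\{(v,a,b)\in\gamma\times\RR_{\geq0}\times\RR^k_{\geq0}\ :\ \pi(v)=a\nu+\sum b_j\varepsilon_j\Big\},\qquad\gamma\in\Sigma.
\]
The lattice consists of the points with $v,a,b$ integral, and $a,b_j$ are the orders of $t,\tau_j$. Pull back the subdivision $\Sigma'$ along $(v,a,b)\mapsto v$. The cones contained in $\{a=0\}$ are now cones of $\Sigma'$, with the same lattices. They are therefore regular, and the primitive vector of each of their rays has $b=0$ or $b=e_j$ for some $j$.

Choose a projective toroidal resolution that subdivides no regular cone. On the resulting smooth variety every boundary component $D$ is of one of three types:
\[
\text{type $V$: } a(D)>0;\qquad \text{type $T_j$: } a(D)=0,\ b(D)=e_j;\qquad \text{type $H$: } a(D)=0,\ b(D)=0.
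\]

\emph{Step 3: Separating $t$ from the $\tau_j$.}
Choose an integer $c\geq0$ such that $b_j(D)\leq c\,a(D)$ for all $j$ and all $D$ of type $V$. The \emph{defect} of such a $D$ is $\sum_j(c\,a(D)-b_j(D))$. Call a pair $(D,D')$ \emph{bad} if $D$ has type $V$, $D'$ has type $T_j$, they meet, and $b_j(D)<c\,a(D)$.

Blow up $D\cap D'$ for a bad pair. This separates $D$ from $D'$. The new components have type $V$, with orders $a(D)$ and $b(D)+e_j$. They satisfy the same inequalities and have smaller defect than $D$. Count the bad pairs according to the defect of their first member. The count at the defect of $D$ drops, and the counts at larger defects do not grow. Hence after finitely many blow-ups no bad pair remains.

Now $\tau_j'=\tau_j/t^c$ has simple zeros exactly along the components of type $T_j$, and its poles are disjoint from its zeros. So the $\tau_j'$ define a morphism to $(\PP^1)^k$. Let $\cX$ be the preimage of $\Aff^k$, and put
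\[
B=\{\tau_j=t^c\tau_j'\text{ for all }j\}\subset B_0\times\Aff^k .
\]
Then $\cX\to B$ is projective. The variety $B$ is given by \eqref{E:base} with $\nu+c\sum\varepsilon_j$ and $\tau_j'$ in place of $\nu$ and $\tau_j$. Since $B\to B_0$ is log \'etale, $\cX\to B$ is log smooth. It is a prepared family with coordinates $t,\tau_j'$, and it satisfies (1) and (2).

\emph{Step 4: The arcs.}
Take $i$ so large that all $N_{ij}>c$. For units $\lambda_0,\dots,\lambda_k\in R_i^*$ put
\[
t=\lambda_0\varpi_i,\qquad\tau_j'=\lambda_j\varpi_i^{N_{ij}-c}.
\]
Equations \eqref{E:base} determine the $u_h$, and these are units. We obtain an arc lifting $s_i$. As the $\lambda_j$ vary, the generic points of these arcs are Zariski dense in the fiber $\GG_{m,K_i}^{1+k}$ over $s_i$.

Since $(s_i)$ is generic, a proper closed subset of $B$ contains this fiber for only finitely many $i$. There are only countably many closed subsets of $B$, so a diagonal choice of the $\lambda_j$ gives (3).
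\end{proof}

\section{The minimal model program of a prepared family}\label{S:MMP}

In this section everything has characteristic zero. Let $f\colon\cX\to B$ be a prepared family. Let $\cZ$ be obtained from $\cX$ by finitely many divisorial contractions and flips of $K$-negative extremal rays over $B$. Then $\cZ$ is $\QQ$-factorial, terminal and Cohen--Macaulay. We keep the names $V,T_j,T$ for their transforms on $\cZ$.

Let $\cZ^\circ\subset\cZ$ be the open set over which all the steps are isomorphisms. We also regard it as an open subset of $\cX$. Choose a projective common resolution $p\colon\cW\to\cX$, $q\colon\cW\to\cZ$ that is an isomorphism over $\cZ^\circ$. By \cite[Lemma 3.38]{KM},
\begin{equation}\label{E:G}
p^*K_{\cX}=q^*K_{\cZ}+G,\qquad G\geq0,\qquad\Supp G=q^{-1}(\cZ\setminus\cZ^\circ).
\end{equation}
Fix $\ell>0$ such that $\ell K_{\cZ}$ and $\ell D$, for every component $D$ of $V+T$ on $\cZ$, are Cartier. Put $\cL=\cO_{\cZ}(\ell K_{\cZ/B})$.

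\subsection{Local generators and dimensions of fibers}

\begin{lemma}\label{L:generator}
Locally on $\cW$, the line bundle $q^*\cL$ is generated by a relative pluricanonical form
\[
g\cdot\Big(\frac yt\,\theta\Big)^{\otimes\ell},\qquad\theta=\dlog z_1\wedge\dots\wedge\dlog z_n .
\]
Here the $z_i$ are rational functions, $y$ is a local equation of $p^*(V+H)$, and $g$ is a local equation of $\ell G$.
\end{lemma}

\begin{proof}
The sheaf of relative logarithmic differentials of $f$ is locally free of rank $n$ and is locally generated by forms $\dlog z$. So its determinant is locally generated by a form $\theta$ as above. Since $T=\dv(\tau_1\cdots\tau_k)$, this determinant is $\cO_{\cX}(K_{\cX/B}+V+H-\dv t)$. Hence $y\theta/t$ generates $\omega_{\cX/B}$. Now use \eqref{E:G}.
\end{proof}

For a point $z\in\cZ$ at which $t,\tau_1,\dots,\tau_k$ all vanish, set
\[
\delta(z)=\#\{\text{components of $T$ through }z\}-k\ \geq 0 .
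\]

\begin{lemma}\label{L:dimension}\hfill
\begin{enumerate}
\item All fibers of $\cZ\to B$ have dimension $n$. Hence this morphism is flat with Cohen--Macaulay fibers.
\item If $t,\tau_1,\dots,\tau_k$ vanish at $b\in B$, then for every $\delta\geq0$
\[
\dim\{z\in\cZ_b\setminus\cZ^\circ:\delta(z)\geq\delta\}\leq n-1-\delta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may work over $\overline\QQ$, where $\delta(z)$ can only increase, and assume that $b$ is closed. Let $e=\dim B$. Choose local coordinates $h_1,\dots,h_e$ at $b$ that include every $\tau_j$ vanishing at $b$, with $h_e=t-t(b)$. Shrink $B$ around $b$ and put $\Theta=\dv(h_1\cdots h_{e-1})$, on both $\cX$ and $\cZ$.

By log smoothness, $\Theta$ is a reduced simple normal crossing divisor on $\cX$, and $h_e$ does not vanish identically on any of its strata. Since $\Theta$ is pulled back from $B$, \eqref{E:G} shows that $(\cZ,\Theta)$ is dlt and that all its log canonical centers meet $\cZ^\circ$. In particular $h_e$ does not vanish identically on any of them. By \cite[Theorem 4.16]{Kol13}, each irreducible component of an intersection of $s$ components of $\Theta$ is a normal log canonical center of codimension $s$.

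The set $\{h_1=\dots=h_{e-1}=0\}\subset\cZ$ is thus a union of log canonical centers of dimension $n+1$. Cutting it by $h_e$ proves (1).

A point $z$ as in (2) lies on a log canonical center $C\subset\{h_1=\dots=h_{e-1}=0\}$ of dimension $n+1-\delta$. It suffices to show that every component $F$ of the divisor $\{t=0\}$ on $C$ meets $\cZ^\circ$.

Let $C'\subset\cX$ be the stratum birational to $C$. Adjunction \cite[Theorem 4.19]{Kol13} gives pairs $(C,\Delta)$ and $(C',\Delta')$, where $\Delta$ is effective and $\Delta'$ is a reduced simple normal crossing divisor. Restricting \eqref{E:G} to the strict transform of $C$ gives
\[
a(F,C,\Delta)=a(F,C',\Delta')+\ord_FG .
\]
The left side is at most $0$. The number $a(F,C',\Delta')$ is an integer. It exceeds $-1$, because $t$ vanishes along $F$ but on no stratum of $\Delta'$. Therefore $\ord_FG=0$, and $F$ meets $\cZ^\circ$.
\end{proof}

\subsection{Choice of the program}

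\begin{lemma}\label{L:choice}
Let $\cX\to\cY_B\to B$ be as in Proposition \ref{P:prepared}, and let $Y_\eta$ be the generic fiber of $\cY_B$.
\begin{enumerate}
\item If some smooth geometric fiber of $f$ has a good minimal model, we can choose $\cZ$ with $K_{\cZ}$ semiample over $B$. If $K_{Y_\eta}$ is nef, the generic fiber of $\cZ$ is $Y_\eta$.
\item If some smooth geometric fiber of $f$ is uniruled, we can choose $\cZ$ with a Mori fiber space structure $\cZ\to\cS$ over $B$. If $Y_\eta$ is Fano of Picard rank one, the generic fiber of $\cZ$ is $Y_\eta$ and $\cS=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The results of \cite{BCHM} on the program with scaling hold over any field of characteristic zero; see \cite{LM}. First run the program over $\cY_B$. It terminates, and since $Y_\eta$ is smooth, the generic fiber becomes $Y_\eta$. Then run the program over $B$ with scaling of an ample divisor $L$.

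In case (1), work first over $\overline\QQ$. By \cite[Theorem 1.2]{HMX}, a smooth projective family with one fiber having a good minimal model has a relative good minimal model. By \cite[Theorem 1.1 and Corollary 2.9]{HX}, a klt variety with a good minimal model over a dense open subset of the base has one over the whole base, and the program with scaling terminates. So for some $\epsilon>0$ a single variety is a weak log canonical model of $K+\lambda L$ for all $\lambda\in[0,\epsilon]$.

Termination over $\QQ$ follows. Otherwise the scaling numbers tend to zero, and we reach a weak log canonical model of $K+\lambda L$ for two distinct values $\lambda<\epsilon$. The pullbacks of $K+\lambda L$ from this model and from the previous one agree for these two values, hence for $\lambda=0$. So $K$ is already semiample. If $K_{Y_\eta}$ is nef, no step over $B$ changes the generic fiber.

In case (2), $K$ is not pseudo-effective over $B$, since pseudo-effectivity specializes. The program therefore ends with a Mori fiber space. If $Y_\eta$ has Picard rank one, no birational step over $B$ changes it, and $\cS\to B$ is birational. This morphism is finite by Lemma \ref{L:dimension}(1), so $\cS=B$.
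\end{proof}

\section{Restriction to an arc}\label{S:arcs}

Keep the notation of Section \ref{S:MMP}, and fix $m$ with $\dv t\leq mV$ on $\cX$. Spread out over $\ZZ[1/M_0]$ so that the following remain true:
\begin{itemize}
\item $\cX\to B$ is log smooth, and both boundaries have relative simple normal crossings;
\item $\cZ\to B$ is projective and flat with Cohen--Macaulay fibers, and there is a homomorphism $\omega_{\cZ/B}^{\otimes\ell}\to\cL$ extending the natural one;
\item $\cW$ is covered by finitely many open sets on which the forms of Lemma \ref{L:generator} generate $q^*\cL$, the functions $y,g$ are regular, $t$ divides $y^m$, and $g$ vanishes over $\cZ\setminus\cZ^\circ$;
\item Lemma \ref{L:dimension}(2) holds in all residue characteristics.
\end{itemize}
The last condition can be achieved by semicontinuity of fiber dimension.

Choose also a dense open set $B^\circ$ of the $\QQ$-variety $B$ with the following properties. The function $t\tau_1\cdots\tau_k$ is invertible on it. Over it, the fibers of $\cX$ and $\cW$ are smooth, those of $\cZ$ are geometrically integral and terminal, and $p,q$ are birational on fibers. The finitely many identities of Lemma \ref{L:generator} restrict to identities of nonzero forms on each fiber.

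From now on $\sigma\in B(R)$ is an arc with $\sigma_K\in B^\circ$, and
\[
\oX=\cZ\times_{B,\sigma}\Spec R,\qquad\oX^\circ=\cZ^\circ\times_{B,\sigma}\Spec R .
\]
None of the choices above depends on $\sigma$.

\subsection{Canonical singularities}
The next lemma is the familiar bound on the poles of logarithmic forms. We include the proof because it must apply to wildly ramified divisors.

\begin{lemma}\label{L:dlog}
Let $O$ be a DVR essentially of finite type over $R$ and dominating it, whose fraction field has transcendence degree $n$ over $K$. For nonzero elements $z_1,\dots,z_n$ of this field, the form $\dlog z_1\wedge\dots\wedge\dlog z_n$ has order at least $\ord_O(\varpi)-1$ as a section of $\omega_{O/R}$.
\end{lemma}

\begin{proof}
Write $\varpi=u\rho^s$, with $\rho$ a uniformizer of $O$ and $u$ a unit. Present $O=P/I$, where $P$ is a localization of a polynomial ring over $R$ having $\rho$ and $u$ among its variables. The elements $\varpi,\rho$ are part of a regular system of parameters of $P$, so $f_1=u\rho^s-\varpi$ is not in $\mathfrak m_P^2$. Since $O$ is regular, $f_1$ extends to a regular sequence $f_1,\dots,f_c$ generating $I$.

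The order of an $n$-form $\theta$ in $\omega_{O/R}$ is the order of $df_1\wedge\dots\wedge df_c\wedge\theta$ in $\det\Omega_{P/R}\otimes O$. Both
\[
df_1=\rho^s\,du+su\rho^{s-1}d\rho\qquad\text{and}\qquad df_1\wedge\dlog\rho=\rho^{s-1}du\wedge d\rho
\]
are divisible by $\rho^{s-1}$. Each $\dlog z_i$ is a regular form plus an integer multiple of $\dlog\rho$. The claim follows.
\end{proof}

\begin{prop}\label{P:canonical}
The scheme $\oX$ is normal and Cohen--Macaulay, and $\cO(\ell K_{\oX})=\cL|_{\oX}$. Moreover:
\begin{enumerate}
\item $\oX$ has canonical singularities, and $(\oX,\frac1m\oX_0)$ is log canonical;
\item the center of every exceptional divisor of discrepancy zero lies in $\oX_0$ and meets $\oX^\circ$.
\end{enumerate}
Apart from (2), the same holds with $\cZ$ replaced by its image under any crepant projective birational contraction over $B$, after enlarging $M_0$ and shrinking $B^\circ$.
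\end{prop}

\begin{proof}
By flatness, $\oX$ is integral and Cohen--Macaulay, and $\omega_{\oX/R}$ is the pullback of $\omega_{\cZ/B}$.

Let $E$ be a vertical prime divisor on a normal scheme proper and birational over $\oX$, with local ring $O$. The generic point of $\oX$ lifts to $\cW$, and by properness this lift extends to $\Spec O\to\cW$. Let $\phi$ be a generator of $\cL$ at the center of $E$. Since $t(\sigma)$ is a uniformizer of $R$, Lemmas \ref{L:generator} and \ref{L:dlog} show that, as a section of $\omega_{O/R}^{\otimes\ell}$,
\begin{equation}\label{E:key}
\tfrac1\ell\ord_E\phi\ \geq\ \tfrac1\ell\ord_Eg+\ord_Ey-1 .
\end{equation}
We also have $m\ord_Ey\geq\ord_E\varpi>0$. So $\ord_Ey\geq1$, and $\phi$ is regular along $E$.

We now prove normality. Let $A$ be the local ring of $\oX$ at a generic point of $\oX_0$, and let $\widetilde A$ be its normalization. Inside the space of rational $n$-forms we have $\omega_{\widetilde A}=(\omega_A:\widetilde A)\subset\omega_A$. If $\eta\in\omega_A$, then $\eta^{\otimes\ell}$ is a section of $\cL$, so by \eqref{E:key} it is regular at every maximal ideal of $\widetilde A$. Hence $\omega_A=\omega_{\widetilde A}$. It follows that
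\[
\widetilde A\subset\operatorname{End}_A(\omega_A)=A .
\]
The generic fiber of $\oX$ is normal, so $\oX$ is normal by Serre's criterion. The inclusions $\omega_A^{\otimes\ell}\subset\cL\otimes A\subset\omega_A^{\otimes\ell}$ show that $\cL|_{\oX}=\cO(\ell K_{\oX})$.

The left side of \eqref{E:key} is therefore $a(E,\oX)$. It is nonnegative, and
\[
a(E,\oX)+1\geq\ord_Ey\geq\tfrac1m\ord_E\varpi .
\]
If $a(E,\oX)=0$, then $\ord_Eg=0$, so the center of $E$ meets $\oX^\circ$. Horizontal exceptional divisors have positive discrepancy because $\oX_K$ is terminal. This proves (1) and (2).

A crepant birational image of $\cZ$ has canonical singularities, hence is Cohen--Macaulay. Its fibers have dimension $n$, so it is flat over $B$. Lemma \ref{L:generator} holds for it with a suitable $\ell$. The same proof therefore applies.
\end{proof}

\subsection{Terminal singularities}
The number of crepant divisors over $\oX$ grows with the valuations of the $\tau_j(\sigma)$, so they cannot be extracted by spreading out. We extract them using a standard subdivision of a dilated simplex, of the kind that appears in \cite{KKMS}.

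Write $\dv t=\sum_am_aV_a$ and $T_j=T_{j,1}+\dots+T_{j,r_j}$ as sums of prime divisors on $\cZ$. Spread out the effective Cartier divisors $\ell V_a$ and $\ell T_{j,i}$, together with these equalities. They miss the generic fiber of $\oX$, so they restrict to effective Cartier divisors on $\oX$. Put
\[
S_{j,i}=T_{j,1}+\dots+T_{j,i} .
\]
If $N_j\geq1$ is the valuation of $\tau_j(\sigma)$, then $S_{j,r_j}=N_j\sum m_aV_a$ on $\oX$. For each $j$ choose a chain
\[
0=\mu_{j,0}\leq\mu_{j,1}\leq\dots\leq\mu_{j,L_j}=N_j\sum_am_aV_a
\]
in which each difference $\mu_{j,h}-\mu_{j,h-1}$ is a single divisor $V_{a(j,h)}$. Let $\psi\colon X\to\oX$ be the normalized blow-up of the product of all the ideals
\begin{equation}\label{E:ideals}
\cO_{\oX}(-\ell S_{j,i})+\cO_{\oX}(-\ell\mu_{j,h}).
\end{equation}
It is projective, and it is an isomorphism on generic fibers.

\begin{lemma}\label{L:small}
No component of $X_0$ maps into $\oX\setminus\oX^\circ$.
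\end{lemma}

\begin{proof}
The components of $X_0$ have dimension $n$. By Lemma \ref{L:dimension}(2), it suffices to prove that $\dim\psi^{-1}(x)\leq\delta(x)$ for every $x\in\oX_0$.

Fix $j$ and $i$. Near $x$, let $s$ and $e_h$ be equations of $\ell S_{j,i}$ and $\ell\mu_{j,h}$, and write $e_{h+1}=w_he_h$. The blow-up of $\prod_h(s,e_h)$ is the closure of the graph of the maps $\rho_h=s/e_h$ to $\PP^1$, which satisfy $\rho_h=w_h\rho_{h+1}$. Consider its fiber over $x$. If $w_h(x)\neq0$, then $\rho_h$ and $\rho_{h+1}$ determine each other. If $w_h(x)=0$, then $\rho_h=0$ or $\rho_{h+1}=\infty$. So the fiber lies in a chain of projective lines and has dimension at most one.

Suppose that $c_j$ components of $T_j$ pass through $x$. Near $x$, the divisors $S_{j,i}$ take at most $c_j-1$ values other than $0$ and $T_j$. For these two values the ideals \eqref{E:ideals} are principal. Since normalization is finite,
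\[
\dim\psi^{-1}(x)\leq\sum_j(c_j-1)=\delta(x).\qedhere
\]
\end{proof}

\begin{prop}\label{P:terminal}
We have $K_X=\psi^*K_{\oX}$, and $X$ has terminal singularities.
\end{prop}

\begin{proof}
We first work over $\oX^\circ$, which is an open subset of $\cX\times_B\Spec R$. Give $\Spec R$ the log structure of its closed point. The fine saturated base change of $\cZ^\circ$ is log smooth over $R$, hence log regular \cite[Theorem 8.2]{Kato}. It is finite and birational over the normal scheme $\oX^\circ$, so it equals $\oX^\circ$.

The cone at a point of the special fiber is
\[
\Big\{(\alpha,\beta,\gamma)\geq0\ :\ \sum_i\beta_{j,i}=N_j\sum_am_a\alpha_a\ \text{ for all }j\Big\},
\]
with the lattice of integer solutions. Here $\alpha_a$, $\beta_{j,i}$, $\gamma_c$ are the orders along the components of $V$, $T$, $H$ through the point; the coordinates of the other components are zero. The divisor $V+H$ corresponds to the \emph{height} function $\sum\alpha_a+\sum\gamma_c$.

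The ideals \eqref{E:ideals} are monomial. So $\psi$ is given by cutting this cone along the hyperplanes $S_{j,i}(\beta)=\mu_{j,h}(\alpha)$. A maximal cone of the subdivision is obtained by prescribing, for each $j$, how the two nondecreasing sequences $(S_{j,i})_i$ and $(\mu_{j,h})_h$ are interleaved.

Let $x_{j,h,0},x_{j,h,1},\dots$ be the successive differences of the merged sequence between $\mu_{j,h-1}$ and $\mu_{j,h}$. In the integral coordinates $(\alpha,x,\gamma)$, the cone is defined by nonnegativity and the equations
\[
\sum_sx_{j,h,s}=\alpha_{a(j,h)} .
\]
It is thus the product of the orthant of the $\gamma_c$ and, for each $a$, the cone over a product of unimodular simplices placed at $\alpha_a=1$. In particular the primitive vector of every ray has height one.

It follows that over $\oX^\circ$ the reduced boundary of $X$ is $\partial X=\psi^*(V+H)$. On a log smooth $R$-scheme, the determinant of the sheaf of logarithmic differentials is $\cO(K+\partial-\dv\varpi)$. On $\oX^\circ$ it is $\cO(K_{\oX}+V+H-\dv\varpi)$, by base change from $\cX$. As $\psi$ is log \'etale, we get $K_X=\psi^*K_{\oX}$ over $\oX^\circ$. By Lemma \ref{L:small} this equality holds at every point of codimension one, hence on all of $X$.

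A product of unimodular simplices has a unimodular triangulation without new vertices, the staircase triangulation. Hence over $\oX^\circ$ the scheme $X$ locally admits a small proper birational morphism from a regular scheme, and so it is terminal there. Finally, $X$ is canonical because $\psi$ is crepant. By Proposition \ref{P:canonical}(2), the center of an exceptional divisor of discrepancy zero over $X$ would meet $\psi^{-1}(\oX^\circ)$. So there is no such divisor.
\end{proof}

\begin{lemma}\label{L:fibration}
Suppose $\cZ\to\cS$ is a Mori fiber space over $B$. After enlarging $\ell$ and $M_0$ and shrinking $B^\circ$, independently of $\sigma$, there is a contraction $X\to W$ of projective $R$-schemes with $\dim W<\dim X$ and $-K_X$ ample over $W$. If $\cS=B$, then $W=\Spec R$.
\end{lemma}

\begin{proof}
The divisors $V_a$ and $T_{j,i}$ miss the generic fiber of $\cZ\to\cS$, so they are trivial on the contracted ray. By the contraction theorem, we may assume that $\ell V_a$ and $\ell T_{j,i}$ are pullbacks of effective Cartier divisors on $\cS$. Spread out these relations and the ampleness of $-K_{\cZ}$ over $\cS$.

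Let $\oX\to\overline W$ be the Stein factorization of $\oX\to\cS\times_B\Spec R$. After shrinking $B^\circ$, we have $\dim\overline W<\dim\oX$. The ideals \eqref{E:ideals} are generated by ideals on $\overline W$. Let $W'\to\overline W$ be the blow-up of their product.

The induced morphism $X\to\oX\times_{\overline W}W'$ is finite, so $-K_X=-\psi^*K_{\oX}$ is ample over $W'$. Take $W$ to be the Stein factorization of $X\to W'$. If $\cS=B$, then $\overline W=W'=W=\Spec R$.
\end{proof}

\section{Proofs of the main theorems}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The conclusions remain true when $M$ is replaced by a multiple. Suppose the theorem fails. Then for every $i$ there is a counterexample $(R_i,Y_i)$ with $M=i!$, and the sequence $(R_i)$ is admissible. Passing to a subsequence, we may assume that all $Y_i$ satisfy the same hypotheses among those listed in (1)--(3).

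The linear span of $Y_i$ has dimension less than $n+d$, and the $Y_i$ have only finitely many Hilbert polynomials. So they define $K_i$-points $s_i$ of a Hilbert scheme that is projective over $\QQ$. Let $S$ be a minimal closed subset containing infinitely many $s_i$, with its reduced structure. It is a variety, and the $s_i$ lying in it form a generic sequence.

The generic fiber of the universal family over $S$ is geometrically integral. Let $\cY\to S$ be a projective family whose generic fiber is a resolution of it; we leave the generic fiber unchanged if it is smooth. For large $i$, the fiber of $\cY$ at $s_i$ is birational to $Y_i$. If the $Y_i$ are smooth, it equals $Y_i$.

Apply Proposition \ref{P:prepared} to obtain $\cX\to B$ and arcs $\sigma_i$. For large $i$, the fiber of $\cX$ at the generic point of $\sigma_i$ is smooth and birational to $Y_i$. So Lemma \ref{L:choice} applies and gives $\cZ$.

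We check that the additional hypotheses pass to the generic fiber $Y_\eta$. In a smooth projective family, nefness of $K$ and ampleness of $-K$ pass to the generic fiber, and the Picard rank does not drop under specialization. The Picard rank is unchanged by the purely transcendental extension $\QQ(B)/\QQ(S)$. If the $Y_i$ are of general type, so is $Y_\eta$, by invariance of plurigenera \cite[Corollary 1.4]{HMX}. In that case $\cZ$ has a crepant birational morphism onto its canonical model $\cZ^c$ over $B$.

Choose $\ell,m,M_0$ and $B^\circ$ as in Section \ref{S:arcs}, and spread out a projective embedding of $\cZ$ over $B$. In case (1), arrange also that $\cL$ is globally generated. In the general type case, arrange that $\ell K_{\cZ^c/B}$ is very ample.

For all large $i$, the integer $M_0$ is invertible in $R_i$ and the generic point of $\sigma_i$ lies in $B^\circ$. Propositions \ref{P:canonical} and \ref{P:terminal} give a terminal model $X_i$ of $Y_i$ with a crepant morphism to the Cohen--Macaulay model $\oX_i=\cZ\times_B\Spec R_i$. The divisor $\ell K_{X_i}$ is the pullback of $\cL$, and $(X_i,\frac1m(X_i)_0)$ is log canonical. The $\oX_i$ are embedded with a fixed degree in a projective space of fixed dimension. In the general type case we replace $\oX_i$ by $\cZ^c\times_B\Spec R_i$. In case (2), Lemma \ref{L:fibration} gives the contraction. The statements about the generic fiber follow from Lemma \ref{L:choice}.

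Thus all conclusions hold for infinitely many $i$ with a single constant $M_1$. Since $M_1$ divides $i!$ for large $i$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{every}]
Let $X$ be given by Theorem \ref{main}, and let $\widetilde X$ be a model dominating $X$ and $X'$. Both $X$ and $X'$ are canonical with nef canonical class. By the negativity lemma \cite[Proposition 2.1]{TY}, the pullbacks of $K_X$ and $K_{X'}$ to $\widetilde X$ agree.

The morphism on $\widetilde X$ defined by $|MK_X|$ therefore contracts the fibers of $\widetilde X\to X'$ and factors through $X'$. So $MK_{X'}$ is Cartier and globally generated. The pair $(X',\frac1MX'_0)$ is crepant to $(X,\frac1MX_0)$, hence log canonical, and this bounds the multiplicities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
(1) There is $r=r(n)$ such that $|rK_Y|$ defines a birational map \cite{HM,Tak}. Its image has degree at most $r^nv$. Take $M$ from Theorem \ref{main} for this degree.

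For each maximal ideal $\mathfrak p$ of $A$ we obtain a Cohen--Macaulay model $\oX_{\mathfrak p}$ over $A_{\mathfrak p}$ with canonical singularities and with $MK$ very ample. As its discrepancies are nonnegative,
\[
\mathcal R(Y/A_{\mathfrak p})=\bigoplus_{s\geq0}H^0\big(\oX_{\mathfrak p},\cO(sK_{\oX_{\mathfrak p}})\big).
\]
This ring is finitely generated, and its $\Proj$ is $\oX_{\mathfrak p}$.

The canonical model of $Y$ and a resolution of it spread out to a model with canonical singularities and ample canonical class over a dense open subset of $\Spec A$. This model computes $\mathcal R(Y/A_{\mathfrak p})$ for all but finitely many $\mathfrak p$. Hence the graded pieces of $\mathcal R(Y/A)$ are finite $A$-modules with the above localizations, and the degrees of the local generators are bounded. So $\mathcal R(Y/A)$ is finitely generated, and its $\Proj$ localizes to the $\oX_{\mathfrak p}$.

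(2) Smooth Fano $n$-folds are bounded \cite{KMM}, so a fixed multiple of $-K_Y$ embeds $Y$ with bounded degree. The variety $Y$ extends to a smooth Fano scheme over a dense open subset of $\Spec A$. At each of the finitely many remaining primes, take the model of Theorem \ref{main}(2). These models glue along $Y$, and $-MK$ is Cartier and relatively ample on the result.
\end{proof}

\section{Questions}

The small primes are lost when we spread out the toroidalization and the minimal model program.

\begin{question}
Can $M(n,d)$ be made explicit? Does the bound on the index hold in every residue characteristic?
\end{question}

\begin{question}
Can the terminal models in Theorem \ref{main} be taken $\QQ$-factorial?
\end{question}

Koll\'ar stability in the sense of \cite{AFK} needs a parameter space containing the fibers of the desired models, and an invariant divisor $\mathfrak D$ on it. Theorem \ref{main}(3) shows that finitely many Hilbert schemes provide the parameter space.

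\begin{question}
Is there an invariant divisor $\mathfrak D$, on an equivariant modification of a Hilbert scheme, whose semistable models are those of Theorem \ref{global}? For varieties of general type, can it be constructed from the CM line bundle?
\end{question}

\end{document}
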